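\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bfd}{{\mathbf d}}

\begin{document}

\title[Large lf groups and lf amalgamation]
{Large lf groups with countable abelian subgroups, and lf amalgamation}
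\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \S1 we construct, in every infinite cardinality, a locally finite group in which every uncountable subgroup involves every finite group. So all its abelian subgroups, $p$-subgroups and locally solvable subgroups are countable. In \S2 we show that such a group can be existentially closed. Moreover, in no cardinality is there an uncountable group which embeds into all the existentially closed locally finite groups. In \S3 we turn to amalgamation. For countable groups, the existence of a locally finite amalgam is a complete analytic property. In general it is decided by the subamalgams of cardinality $<\kappa$ if and only if $\kappa$ is $\aleph_1$-strongly compact. All the results are theorems of ZFC.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction

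\medskip\noindent \S1 \quad A Substitute for Free Products
\begin{enumerate}
\item[{}] [We define a group by induction on the number of generators, keeping it finite at each step. Elements whose supports form a $\Delta$-system are made to generate complicated subgroups.]
\end{enumerate}

\noindent \S2 \quad Existentially Closed Groups
\begin{enumerate}
\item[{}] [We extend an arbitrary locally finite group to an existentially closed one while controlling the uncountable subgroups.]
\end{enumerate}

\noindent \S3 \quad Amalgamation over an Infinite Subgroup
\begin{enumerate}
\item[{}] [In \S(3A) we build an amalgam expressing a finite disjunction. In \S(3B) we express any set of such disjunctions, and in \S(3C) we draw the conclusions.]
\end{enumerate}

\section{Introduction}

\subsection*{\S(0A) Review}

A group is locally finite (lf) if its finitely generated subgroups are finite. An lf group $U$ is existentially closed (exlf) if, for all finite groups $F\le L$, every embedding of $F$ into $U$ extends to an embedding of $L$. For background see Hall \cite{Ha59} and Kegel--Wehrfritz \cite{KW73}.

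The class of lf groups has no free amalgamated products, and much of Shelah's work in \cite{Sh312}, \cite{Sh1098} goes into finding replacements. Over a finite subgroup an lf amalgam always exists, but the usual ones satisfy many unintended relations. Over an infinite subgroup there may be none. We consider one question about each difficulty.

By Hall--Kulatilaka \cite{HK64} and Kargapolov \cite{Ka63}, an infinite lf group has an infinite abelian subgroup. So some commutation is unavoidable.

\begin{question}\label{q1}
1) Does every large enough lf group have an uncountable abelian subgroup?

\noindent
2) Does every large enough exlf group have one? Is there any uncountable group which embeds into all the exlf groups of a given cardinality?
\end{question}

For bounds on the cardinality of a group in terms of its abelian subgroups see Faber--Laver--McKenzie \cite{FLM78}. The problem of the subgroups which exlf groups cannot avoid goes back to Macintyre--Shelah \cite{MS76}.

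In cardinality $\aleph_1$ there are lf groups with no uncountable abelian subgroup. Nilpotent ones were found by Ehrenfeucht--Faber \cite{EF72} under CH and by Shelah--Stepr\=ans \cite{SS87} in ZFC. Existentially closed ones were found by Macintyre \cite{Ma76} under $\diamondsuit$ and by Hickin \cite{Hi78} in ZFC; no uncountable subgroup of Hickin's groups satisfies a non-trivial law. For related constructions in cardinality $2^{\aleph_0}$ see Giorgetta--Shelah \cite{GiS84}. Under GCH, Thomas \cite{Th86} found in each successor cardinal an exlf group with no solvable subgroup of that same cardinality. We know of no earlier lf group of cardinality $>2^{\aleph_0}$ whose abelian subgroups are all countable.

For the class of all groups, where free products are available, Shelah--Ziegler \cite{SZ79} found existentially closed groups with only countable abelian subgroups in every uncountable cardinality; see also Brescia \cite{Br26}.

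For the second question, an \emph{amalgam} $(G_1,G_2;H)$ consists of lf groups $G_1,G_2$ with a specified common subgroup $H$. It is \emph{embeddable} if there are embeddings of $G_1,G_2$ into one lf group which agree on $H$. A \emph{subamalgam} is a triple $(G'_1,G'_2;H')$ with $G'_\ell\le G_\ell$ and $G'_\ell\cap H=H'$ for $\ell=1,2$.

\begin{question}\label{q2}
1) Is there a reasonable criterion for a countable amalgam to be embeddable?

\noindent
2) Is embeddability decided by the subamalgams of some bounded size?
\end{question}

B. H. Neumann \cite{Ne60} gave non-embeddable amalgams, and also sufficient conditions for embeddability. Grossberg--Shelah \cite{GrS83} and Shelah \cite[\S1]{Sh1098} pass from small amalgams to large ones using large cardinals. Those arguments use no group theory, so one could hope that for lf groups the large cardinals are unnecessary.

\subsection*{\S(0B) The Results}

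Our main theorem answers Question \ref{q1} negatively.

\begin{theorem}\label{A}
Let $\lambda$ be an infinite cardinal.

\noindent
1) There is an exlf group of cardinality $\lambda$ in which every uncountable subgroup involves every finite group. In particular, each of its subgroups which is abelian, or a $p$-group, or locally solvable, or satisfies a non-trivial law, is countable.

\noindent
2) For each prime $p$ there is an lf $p$-group of cardinality $\lambda$ in which every uncountable subgroup involves every finite $p$-group.

\noindent
3) There are two exlf groups of cardinality $\lambda$ such that no uncountable group embeds into both.
\end{theorem}

By the Hall--Kulatilaka--Kargapolov theorem, ``countable'' in part (1) cannot be improved. Theorem \ref{dense} gives a version for extensions of a prescribed lf group.

The next theorem answers Question \ref{q2}. Following Bagaria--Magidor \cite{BM14}, we call an uncountable cardinal $\kappa$ \emph{$\aleph_1$-strongly compact} if for every set $X$ there is a fine $\aleph_1$-complete ultrafilter on $[X]^{<\kappa}$. Such a $\kappa$ is at least the first measurable cardinal.

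\begin{theorem}\label{B}
1) There is an amalgam $(G_1,G_2;H)$ of countable lf $2$-groups such that
\[
\{G: H\le G\le G_1\text{ and }(G,G_2;H)\text{ is embeddable}\}
\]
is a complete analytic subset of $\mathscr P(G_1)$, under Borel reductions. In particular it is not Borel.

\noindent
2) For an uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item[(A)] $\kappa$ is $\aleph_1$-strongly compact;
\item[(B)] an amalgam is embeddable whenever all its subamalgams of cardinality $<\kappa$ are.
\end{enumerate}
\end{theorem}

We do not decide whether the amalgamation bases are dense among the lf groups of a given uncountable cardinality, which is asked in \cite{Sh1098}.

Some of the ideas have earlier sources. Building finite groups by induction on the number of generators, leaving the subgroups on fewer generators unchanged, occurs in Januszkiewicz--\'Swi\k{a}tkowski \cite{JS06}, who use retractions, and in Otto \cite{Ot12}, who glues Cayley graphs. The construction in \S1 is of this kind. In \S2 we imitate the action of an amalgamated product on its Bass--Serre tree, with a theorem of Holt supplying the fixed point. In \S3 we use directed automorphisms of a rooted tree, as in Grigorchuk's group \cite{Gr80}.

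\subsection*{\S(0C) Preliminaries}

\begin{notation}
1) A group \emph{involves} $L$ if $L$ is a quotient of one of its subgroups.

\noindent
2) Let $[x,y]=x^{-1}y^{-1}xy$. Actions are on the right in \S1, \S3 and on the left in \S2.

\noindent
3) $\bbF_2^{(X)}$ is the vector space over $\bbF_2$ with basis $X$. We identify it with the set of finite subsets of $X$.
\end{notation}

\begin{fact}\label{facts}
1) An extension of an lf group by an lf group is lf.

\noindent
2) If $\lambda$ is infinite, every lf group of cardinality $\le\lambda$ embeds into an exlf group of cardinality $\lambda$.

\noindent
3) A finitely generated permutation group whose orbits have bounded finite size is finite.

\noindent
4) (Holt \cite{Ho81}) An uncountable lf group $B$ has one end. That is, if $Z\subseteq B$ and $Z\triangle bZ$ is finite for every $b\in B$, then $Z$ is finite or cofinite.
\end{fact}

For (1) and (2) see \cite[Chapters 1 and 6]{KW73}. Part (3) holds because a finitely generated group has only finitely many homomorphisms into a given finite symmetric group.

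\section{A Substitute for Free Products}

\begin{definition}\label{P}
Let $\bar N=\langle N_j:j\in J\rangle$ be a sequence of finite groups, where $J$ is a finite linear order. We define two finite groups, each generated by copies of the $N_j$'s.

\noindent
1) Let $\Omega$ be the disjoint union of the $N_j$'s, with all the units identified to one point $o$. Let $N_j$ act on its own copy by right multiplication and fix all other points of $\Omega$. Embed $N_j$ into $\Sym(\Omega)\times\prod_{i\in J}N_i$ using this action and the inclusion of the $j$-th factor. The images generate $P_0(\bar N)$.

\noindent
2) Let $N_j$ act on $\prod_{i\in J}N_i$ as follows: it multiplies the $j$-th coordinate of a tuple on the right if all the earlier coordinates are $1$, and it fixes all other tuples. These permutations generate $P_1(\bar N)$, the iterated wreath product.
\end{definition}

\begin{hypothesis}\label{cases}
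In this section $(p,P,\cC)$ is one of the following.

\noindent
\underline{Case 0}: $p=2$, $P=P_0$ and $\cC$ is the class of finite groups.

\noindent
\underline{Case 1}: $p$ is a prime, $P=P_1$ and $\cC$ is the class of finite $p$-groups.
\end{hypothesis}

In both cases $\cC$ is closed under subgroups, extensions and $P$.

\begin{claim}\label{Pprop}
Let $N_j\in\cC$ for $j\in J$.

\noindent
1) If $J'\subseteq J$ and $f_j:N'_j\to N_j$ is an embedding for $j\in J'$, then there is a unique homomorphism $P(\bar N')\to P(\bar N)$ extending the $f_j$'s.

\noindent
2) If $g_j\in N_j\setminus\{1\}$ for $j\in J$, then the subgroup of $P(\bar N)$ generated by the $g_j$'s involves every member of $\cC$ of order $<|J|$.
\end{claim}

\begin{proof}
1) Uniqueness is clear. Inserting trivial groups into a sequence does not change $P$, so without loss of generality $J'=J$ and each $f_j$ is an inclusion. We have to show that the relations holding among the $N'_j$'s in $P(\bar N')$ hold in $P(\bar N)$.

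In Case 0 they hold in $\prod_jN_j$, and on the invariant subset $\bigcup_jN'_j$ of $\Omega$. The rest of $\Omega$ is a union of cosets $cN'_j$ with $c\in N_j\setminus N'_j$. On such a coset $N'_j$ acts regularly and each other $N'_i$ acts trivially. This action factors through the projection $P_0(\bar N')\to N'_j$.

In Case 1 each product of cosets $\prod_jc_jN'_j$ is invariant. On $\prod_jN'_j$ we have the action defining $P_1(\bar N')$. For any other product, let $l$ be minimal such that $c_l\notin N'_l$. The $l$-th coordinate is never $1$, so the later coordinates never change. After identifying $c_lN'_l$ with $N'_l$, the action on the remaining coordinates is the one which $P_1(\bar N')$ induces on $\prod_{j\le l}N'_j$.

2) Let $k=|J|$; we may assume $k\ge2$. In Case 0, for $i\ne j$ the supports of $g_i,g_j$ in $\Omega$ meet exactly in $o$. So $[g_i,g_j]$ is a $3$-cycle on $\{o,og_i,og_j\}$. For a fixed $i$ these $3$-cycles generate the alternating group of degree $k+1$, which includes a copy of $\Sym(k-1)$.

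In Case 1 replace each $g_j$ by a power of order $p$. On the invariant set $\prod_j\langle g_j\rangle$ they generate the $k$-fold wreath product of cyclic groups of order $p$. This is a Sylow $p$-subgroup of $\Sym(p^k)$, so it includes a copy of every $p$-group of order $\le p^k$.
\end{proof}

\begin{claim}\label{Phi}
For every set $X$ there is a group $\Phi(X)$, generated by elements $t_x$ of order $p$ for $x\in X$, with the following properties. Write $\Phi_Y=\langle t_x:x\in Y\rangle$ for $Y\subseteq X$.
\begin{enumerate}
\item[(a)] $\Phi_w\in\cC$ for finite $w\subseteq X$; in particular $\Phi(X)$ is lf.
\item[(b)] Every permutation of $X$ induces an automorphism of $\Phi(X)$.
\item[(c)] For $Y\subseteq X$ there is a homomorphism $\rho_Y:\Phi(X)\to\Phi_Y$ fixing $t_x$ for $x\in Y$ and mapping the other generators to $1$.
\item[(d)] Assume $r,u_1,\dots,u_k\subseteq X$ are finite and pairwise disjoint, $k\ge2$ and each $u_j$ is non-empty. Let $N_j=\Phi_{r\cup u_j}\cap\ker(\rho_r)$. Then some homomorphism $\langle N_1,\dots,N_k\rangle\to P(\bar N)$ is the identity on each $N_j$.
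\end{enumerate}
\end{claim}

\begin{proof}
For $Y\subseteq X$ let $F_Y$ be the free product of the cyclic groups $\langle t_x\rangle$ of order $p$ for $x\in Y$. We write $\rho_Y$ also for the retraction of $F_X$ onto $F_Y$ which kills the other generators. For finite $w\subseteq X$ we define $R_w$ by induction on $|w|$ such that:
\begin{enumerate}
\item[$(*)_1$] $R_w$ is a normal subgroup of $F_w$, the group $\Phi_w:=F_w/R_w$ belongs to $\cC$, and $\rho_v(R_w)\subseteq R_v\subseteq R_w$ for every $v\subseteq w$.
\end{enumerate}
This implies $R_w\cap F_v=R_v$. So $\Phi_v$ is a subgroup of $\Phi_w$, and $\rho_v$ induces a retraction onto it.

For $|w|\le1$ let $R_w=\{1\}$. Now let $|w|\ge2$. A \emph{splitting} of $w$ is a sequence $\bfd=(r,u_1,\dots,u_k)$ as in clause (d) whose union is $w$; we allow $r=\emptyset$. Each $r\cup u_j$ is a proper subset of $w$, so we already have
\[
\Phi_{r\cup u_j}=N_j\rtimes\Phi_r,
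\]
where $N_j$ is the kernel of the retraction. By \ref{Pprop}(1), the actions of $\Phi_r$ on the $N_j$'s by conjugation extend to an action on $P(\bar N)$. The group
\[
M_\bfd=P(\bar N)\rtimes\Phi_r
\]
belongs to $\cC$ and includes each $\Phi_{r\cup u_j}$. Let $\pi_\bfd:F_w\to M_\bfd$ map $t_x$ to $t_x$ for $x\in w$, and let
\[
R_w=\bigcap_\bfd\ker(\pi_\bfd)\ \cap\ \bigcap_{v\subsetneq w}\{g\in F_w:\rho_v(g)\in R_v\}.
\]
The intersection is finite, so $F_w/R_w\in\cC$. Also $\rho_v(R_w)\subseteq R_v$ by definition. It remains to prove $R_v\subseteq R_w$ for $v\subsetneq w$, which follows from the next two statements.
\begin{enumerate}
\item[$(*)_2$] If $v,v'\subsetneq w$ then $\rho_{v'}(R_v)\subseteq R_{v'}$.
\end{enumerate}
[Why? By the induction hypothesis, $\rho_{v'}(R_v)=\rho_{v\cap v'}(R_v)\subseteq R_{v\cap v'}\subseteq R_{v'}$.]
\begin{enumerate}
\item[$(*)_3$] If $v\subsetneq w$ and $\bfd$ is a splitting of $w$ then $R_v\subseteq\ker(\pi_\bfd)$.
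\end{enumerate}
[Why? Let $J'=\{j:u_j\cap v\ne\emptyset\}$. If $|J'|\le1$, then $v\subseteq r\cup u_j$ for some $j$, so $R_v\subseteq R_{r\cup u_j}\subseteq\ker(\pi_\bfd)$.

Otherwise $r\cap v$ and the sets $u_j\cap v$ for $j\in J'$ form a splitting $\bfd'$ of $v$. Let $N'_j$, $j\in J'$, be the kernels belonging to $\bfd'$. On $\Phi_{(r\cup u_j)\cap v}$ the maps $\rho_r$ and $\rho_{r\cap v}$ agree, so $N'_j\le N_j$. By \ref{Pprop}(1) these inclusions extend to a homomorphism $P(\bar N')\to P(\bar N)$. It commutes with the action of $\Phi_{r\cap v}$, since it does so on each $N'_j$. Hence it extends to a homomorphism $f:M_{\bfd'}\to M_\bfd$ which is the inclusion on $\Phi_{(r\cup u_j)\cap v}$ for each $j\in J'$. Comparing the values on the generators, $\pi_\bfd\rest F_v=f\circ\pi_{\bfd'}$. But $R_v\subseteq\ker(\pi_{\bfd'})$ by the definition of $R_v$.]

So we can carry the induction. The set $R=\bigcup_wR_w$ is a normal subgroup of $F_X$ and $R\cap F_w=R_w$ for each $w$. Let $\Phi(X)=F_X/R$, so (a) holds. We used all the splittings and made no choices, so $R$ is invariant under permutations of $X$, giving (b). Clause (c) holds because $\rho_Y(R_w)=\rho_{Y\cap w}(R_w)\subseteq R$. For (d), restrict the homomorphism $\Phi_w\to M_\bfd$ induced by $\pi_\bfd$.
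\end{proof}

\begin{theorem}\label{involve}
Every uncountable subgroup $A$ of $\Phi(X)$ involves every member of $\cC$.
\end{theorem}

\begin{proof}
Choose pairwise distinct $h_\alpha\in A$ for $\alpha<\omega_1$, and finite $w_\alpha\subseteq X$ with $h_\alpha\in\Phi_{w_\alpha}$. By the $\Delta$-system lemma, without loss of generality $w_\alpha\cap w_\beta=r$ for all $\alpha\ne\beta$. As $\Phi_r$ is finite, we may also assume that $\rho_r(h_\alpha)$ does not depend on $\alpha$.

Let $k\ge2$. For $j=1,\dots,k$ let
\[
g_j=h_{2j}h_{2j+1}^{-1},\qquad u_j=(w_{2j}\cup w_{2j+1})\setminus r.
\]
Then $g_j\in A\cap\Phi_{r\cup u_j}$, $g_j\ne1$ and $\rho_r(g_j)=1$. In particular $u_j\ne\emptyset$. By \ref{Phi}(d) and \ref{Pprop}(2), the group $\langle g_1,\dots,g_k\rangle$ involves every member of $\cC$ of order $<k$.
\end{proof}

\begin{conclusion}
Theorem \ref{A}(2) holds.
\end{conclusion}

\begin{proof}
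Use $\Phi(\lambda)$ in Case 1. The $t_x$'s are distinct by \ref{Phi}(c), so it has cardinality $\lambda$.
\end{proof}

\section{Existentially Closed Groups}

\begin{discussion}
An arbitrary exlf extension $K$ of a group $G$ may have large abelian subgroups. We use $K$ only to solve the finite extension problems over $G$. We then move the solutions apart, conjugating them by different generators of a group from \S1.
\end{discussion}

\begin{hypothesis}\label{Psi}
In this section either $\Psi=\Phi$, from Case 0 of \ref{cases}, or $\Psi(X)=\bbF_2^{(X)}$ for all $X$, with the basis vectors as the generators $t_x$.
\end{hypothesis}

In both cases $\Psi(X)$ is an lf group generated by the involutions $t_x$, and it satisfies \ref{Phi}(b),(c). We write $\Psi_Y=\langle t_x:x\in Y\rangle$. The maps $\rho_{\{x\}}$ together give a homomorphism $\varphi\mapsto\bar\varphi$ from $\Psi(X)$ onto $\bbF_2^{(X)}$, which maps $t_x$ to $x$.

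\begin{claim}\label{cocycle}
Assume the uncountable lf group $B$ acts on a set $E$ with finite stabilizers, and $\delta:B\to\bbF_2^{(E)}$ satisfies $\delta(bb')=\delta(b)+b\delta(b')$. Then for some $\xi\in\bbF_2^{(E)}$ we have $\delta(b)=\xi+b\xi$ for all $b\in B$.
\end{claim}

\begin{proof}
A non-zero member of $\bbF_2^{(E)}$ has a finite stabilizer, so there is at most one such $\xi$.

First let $E=B$, with the action by left multiplication. Define $\xi:B\to\bbF_2$ by $\xi(x)=\delta(x)(x)$. Evaluating $\delta(x)=\delta(b)+b\delta(b^{-1}x)$ at $x$ gives $\delta(b)=\xi+b\xi$. By \ref{facts}(4) the support of $\xi$ is finite or cofinite. Adding a constant if necessary, we make it finite.

Next let $E=B/F$ with $F$ finite. Identify $\bbF_2^{(E)}$ with the set of members of $\bbF_2^{(B)}$ which are invariant under right multiplication by $F$. The first case gives $\xi\in\bbF_2^{(B)}$. For $f\in F$ the translate $\xi f$ is a solution too, so $\xi f=\xi$ by uniqueness.

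In general, we get a solution $\xi_i$ on each orbit $E_i$. For each $b$ the set $\delta(b)$ is finite, so $b\xi_i=\xi_i$ for all but finitely many $i$. If infinitely many $\xi_i$ were non-zero, countably many finite stabilizers would cover $B$. So $\xi=\sum_i\xi_i$ is a finite sum, and it is as required.
\end{proof}

\begin{claim}\label{step}
Let $G\le K$ be lf groups, $K$ infinite. There are an lf group $G^+\ge G$ and a set $E$ such that:
\begin{enumerate}
\item[(a)] $|G^+|=|K|$;
\item[(b)] if $L\le K$ is finite and $F\le G\cap L$, then $L$ embeds into $G^+$ over $F$;
\item[(c)] every uncountable $A\le G^+$ has a subgroup of cardinality $|A|$ which embeds into $\Psi(E)$ or into $G$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\langle(F_i,L_i):i\in I\rangle$ list, without repetitions, the pairs as in (b). Form the disjoint unions of coset spaces
\[
E=\bigsqcup_{i\in I}K/F_i,\qquad V=K/G\ \sqcup\ \bigsqcup_{i\in I}K/L_i.
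\]
The group $K$ acts on both, with finite stabilizers on $E$. Let $o\in V$ be the coset $G$. Define a $K$-equivariant linear map
\[
\partial:\bbF_2^{(E)}\to\bbF_2^{(V)},\qquad \partial(kF_i)=kG+kL_i.
\]
Every value of $\partial$ is a set with an even number of elements.

The group $\Psi(E)\rtimes K$, in which $kt_ek^{-1}=t_{ke}$, is lf by \ref{facts}(1). Let
\[
G^+=\{\varphi k:\varphi\in\Psi(E),\ k\in K\text{ and }\partial\bar\varphi=o+ko\}.
\]
This set is closed under multiplication, as $(o+ko)+k(o+k'o)=o+kk'o$. So it is a subgroup, and it includes $G$.
\begin{enumerate}
\item[$(*)_1$] Clauses (a) and (b) hold.
\end{enumerate}
[Why? Fix $i$ and let $e\in K/F_i$ be the coset $F_i$. For $l\in L_i$ we have $t_elt_e=t_et_{le}l$ and $\partial(e+le)=o+lo$. So conjugation by $t_e$ maps $L_i$ into $G^+$. It fixes $F_i$ pointwise, because $F_i$ fixes $e$. This gives (b). It also shows that $G^+$ projects onto $K$, and $|E|\le|K|$, so (a) follows.]

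Toward (c), let $A\le G^+$ be uncountable and let $N=A\cap\Psi(E)$. If $|N|=|A|$ we are done, so assume $|N|<|A|$. Let $B$ be the projection of $A$ to $K$, so $|B|=|A|$.
\begin{enumerate}
\item[$(*)_2$] $N=\{1\}$.
\end{enumerate}
[Why? Assume $1\ne n\in N$. Choose a finite $u\subseteq E$ with $n\in\Psi_u$, and $Y\subseteq E$ with $|Y|<|A|$ and $N\le\Psi_Y$. The stabilizers on $E$ are finite, so fewer than $|A|$ elements $k\in K$ satisfy $ku\cap Y\ne\emptyset$. Hence there is $a=\varphi k\in A$ with $ku\cap Y=\emptyset$. Now $ana^{-1}\in N$, so $\rho_{ku}(ana^{-1})=1$. On the other hand $ana^{-1}=\varphi(knk^{-1})\varphi^{-1}$ and $knk^{-1}\in\Psi_{ku}$. So $\rho_{ku}(ana^{-1})$ is conjugate to $knk^{-1}\ne1$, a contradiction.]

So $A\cong B$, and for $k\in B$ there is a unique $\varphi_k\in\Psi(E)$ with $\varphi_kk\in A$. The map $\delta(k)=\bar\varphi_k$ satisfies the assumption of \ref{cocycle}. Let $\xi$ be as there. For $k\in B$ we get
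\[
o+ko=\partial\delta(k)=\partial\xi+k\partial\xi.
\]
Thus $o+\partial\xi$ is a finite $B$-invariant subset of $V$. It has an odd number of elements, so it is not empty. Hence a subgroup of finite index in $B$ fixes a point of $V$. The stabilizer of such a point is a conjugate of $G$ or of some $L_i$. As the $L_i$'s are finite, this subgroup embeds into $G$.
\end{proof}

\begin{theorem}\label{dense}
Let $G$ be an lf group and $\lambda\ge|G|+\aleph_0$. There are exlf extensions $U_0,U_1$ of $G$, of cardinality $\lambda$, such that (A) implies (B), where:
\begin{enumerate}
\item[(A)] $A\le U_\ell$ has cardinality $\kappa$, $\cf(\kappa)>\aleph_0$, and no subgroup of $A$ of cardinality $\kappa$ embeds into $G$;
\item[(B)] if $\ell=0$, then $A$ involves every finite group; if $\ell=1$, then $A$ has an elementary abelian $2$-subgroup of cardinality $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
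Use $\Psi=\Phi$ for $\ell=0$, and $\Psi(X)=\bbF_2^{(X)}$ for $\ell=1$. Let $G_0=G$. Given $G_n$, choose by \ref{facts}(2) an exlf group $K_n\ge G_n$ of cardinality $\lambda$, and let $G_{n+1}$ be given by \ref{step} for the pair $G_n\le K_n$. Let $U_\ell=\bigcup_nG_n$. It is lf and has cardinality $\lambda$.

If $F\le U_\ell$ and $L\ge F$ are finite, then $F\le G_n$ for some $n$. So $L$ embeds over $F$ into $K_n$, hence into $G_{n+1}$. Thus $U_\ell$ is exlf.

Assume (A). As $\cf(\kappa)>\aleph_0$, some $A\cap G_n$ has cardinality $\kappa$. Let $n$ be minimal such that some subgroup of $A$ of cardinality $\kappa$ embeds into $G_n$. Then $n>0$ by (A). By \ref{step}(c) and the minimality, some subgroup of $A$ of cardinality $\kappa$ embeds into a group $\Psi(E)$. For $\ell=1$ this is (B). For $\ell=0$ apply \ref{involve}.
\end{proof}

\begin{conclusion}
Parts (1) and (3) of Theorem \ref{A} hold.
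\end{conclusion}

\begin{proof}
Apply \ref{dense} to the trivial group. Every uncountable group has a subgroup of cardinality $\aleph_1$. So every uncountable subgroup of $U_0$ involves every finite group. Such a subgroup is not locally solvable, and it satisfies no non-trivial law because free groups are residually finite. This proves (1). Every uncountable subgroup of $U_1$ has an uncountable abelian subgroup, so it does not embed into $U_0$. This proves (3).
\end{proof}

\section{Amalgamation over an Infinite Subgroup}

We first note that it makes no difference whether we ask for disjoint amalgamation.

\begin{observation}
If $H\le K$ are lf, then in some lf extension of $K$ there is an involution $t$ centralizing $H$ such that $K\cap tKt=H$. Hence an embeddable amalgam $(G_1,G_2;H)$ can be embedded so that $G_1\cap G_2=H$.
\end{observation}

\begin{proof}
In $\bbF_2^{(K/H)}\rtimes K$ let $t$ be the basis vector of the coset $H$. For the last sentence, replace $G_2\le K$ by $tG_2t$.
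\end{proof}

\begin{definition}
A \emph{clause} on a set $V$ is a function $c$ from a finite non-empty subset of $V$ into $\omega$. A function $m:V\to\omega$ \emph{satisfies} $c$ when $m(v)>c(v)$ for at least one $v\in\dom(c)$. A set of clauses is \emph{satisfiable} when a single $m$ satisfies all its members.
\end{definition}

\begin{discussion}
For $v\in V$ we shall have involutions $\bfa_v\in G_1$ and $\bfb_v\in G_2$. An lf amalgam has to choose a finite order for $\bfa_v\bfb_v$, and this determines $m(v)$. For each clause $c$ there will be a finite subset of $G_1\cup G_2$ and an infinite sequence of elements of $H$. If $m$ does not satisfy $c$, then the finite set produces the members of the sequence one after another, contradicting local finiteness.
\end{discussion}

\subsection*{\S(3A) One Clause}

\begin{definition}\label{gadget}
Fix a clause $c$ and a function $m:V\to\omega$. Let $v$ vary on $\dom(c)$.

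\noindent
1) $D$ is the direct product of the dihedral groups $\langle\sigma_v,\tau_v\rangle$, where $\sigma_v,\tau_v$ are involutions and $\sigma_v\tau_v$ has order $2^{c(v)+2}$. Let $z_v$ be the involution in $\langle\sigma_v\tau_v\rangle$, and let $z=\prod_vz_v$. So $z$ is central in $D$.

\noindent
2) $Q=Q^m$ is the direct product of the dihedral groups $\langle a_v,b_v\rangle$, where $a_v,b_v$ are involutions and $a_vb_v$ has order $2^{m(v)+1}$. Let $q\mapsto q'$ be an isomorphism from $Q$ onto a copy $Q'$.

\noindent
3) With $\iota$ a new involution, let
\[
\Sigma=D\times Q\times Q'\times\langle\iota\rangle,\qquad O=Q'\times\langle\iota\rangle,
\]
and let $\hat a_v=\sigma_va_va'_v$ and $\hat b_v=\tau_vb_vb'_v$. These are involutions.

\noindent
4) $W=\Sigma\rtimes\langle s\rangle$ is the $2$-group of permutations of $\Sigma$ generated by the right multiplications and by the involution $s$ exchanging the $Q$ and $Q'$ coordinates.

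\noindent
5) Let $\Omega=\Omega^m_c={}^\omega\Sigma$. We define permutations of $\Omega$ by their effect on a sequence $\eta$:
\begin{enumerate}
\item[(a)] for $g\in W$ and $j<\omega$, the permutation $e_j(g)$ applies $g$ to $\eta(j)$ if $\eta(i)\in O$ for all $i<j$, and otherwise fixes $\eta$;
\item[(b)] for $g\in\Sigma$, the permutation $x_g$ applies $g$ to $\eta(j+1)$ if there is a first $j$ with $\eta(j)\notin O$ and it satisfies $\eta(j)\in zQ'$, and otherwise fixes $\eta$;
\item[(c)] for $q\in Q$, the permutation $y_q$ applies $q'$ to every $\eta(j)$.
\end{enumerate}

\noindent
6) We define three groups, each with a named set of generators:
\begin{align*}
H^m_c&=\langle x_\iota,\ e_j(g): j<\omega,\ g\in D\cup\{\iota,s\}\rangle,\\
G^m_{1,c}&=\langle H^m_c,\ x_{\hat a_v},\ y_{a_v}:v\in\dom(c)\rangle,\\
G^m_{2,c}&=\langle H^m_c,\ x_{\hat b_v},\ y_{b_v}:v\in\dom(c)\rangle.
\end{align*}
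\end{definition}

Clearly each $e_j$ is an embedding, and $g\mapsto x_g$ and $q\mapsto y_q$ are homomorphisms.

\begin{claim}\label{ident}
Let $j<\omega$.

\noindent
1) If $g\in\Sigma$ is an involution, then $e_{j+1}(g)=e_j(z)\,(x_g\,e_j(\iota))^2\,e_j(z)$.

\noindent
2) $y_{a_v}e_j(\hat a_v)=e_j(s)\,y_{a_v}\,e_j(s)\,e_j(\sigma_v)$, and likewise for $b_v,\hat b_v,\tau_v$.

\noindent
3) $e_j(D)$ commutes elementwise with $e_j(s)$ and with every $y_q$.
\end{claim}

\begin{proof}
1) The permutation $e_j(\iota)$ does not change which coordinates belong to $O$. Neither it nor $x_g$ changes the position of the first coordinate outside $O$. On the set of sequences for which this position is not $j$, or does not exist, the two involutions commute. On the other sequences, $e_j(\iota)$ multiplies $\eta(j)$ by $\iota$, and so exchanges the two halves $zQ'$ and $zQ'\iota$ of $zO$.

Therefore $(x_ge_j(\iota))^2$ applies $g$ to $\eta(j+1)$ if $\eta(j)\in zO$ and $\eta(i)\in O$ for all $i<j$, and it fixes all other sequences. Conjugation by $e_j(z)$ replaces $zO$ here by $O$.

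2) All the permutations involved preserve the condition ``$\eta(i)\in O$ for all $i<j$''. Where it fails, both sides act as $y_{a_v}$. Where it holds, both multiply $\eta(j)$ by $\sigma_va_v$ and every other coordinate by $a'_v$.

3) The same condition is preserved, and in $W$ the group $D$ commutes with $s$ and $Q'$.
\end{proof}

\begin{claim}\label{lf}
If $O\le L\le\Sigma$ and $z\notin L$, then
\[
\Gamma(L)=\langle e_j(W),\ x_g,\ y_q: j<\omega,\ g\in L,\ q\in Q\rangle
\]
is an lf $2$-group.
\end{claim}

\begin{proof}
For $n<\omega$ let $\Gamma_n=\langle e_j(W),x_g:j<n,\ g\in L\rangle$. Consider an orbit of $\Gamma_n$. For each $j\ge n$ the coset $\eta(j)L$ is constant on it.

Suppose some $x_g$ with $g\in L$ changes the coordinate $j+1$ of a member $\eta$ of the orbit, where $j\ge n$. Then $\eta(j)L=zL\ne L$, whereas $\eta(i)L=L$ for $n\le i<j$. So the orbit determines $j$. Hence at most $n+2$ coordinates vary on the orbit, and it has at most $|\Sigma|^{n+2}$ members. By \ref{facts}(3), $\Gamma_n$ is finite.

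Right multiplication by $Q'$ preserves $O$ and $zQ'$, and $Q'\le L$. So the finite group $\{y_q:q\in Q\}$ normalizes each $e_j(W)$ and $\{x_g:g\in L\}$, hence also $\Gamma_n$. Thus $\Gamma(L)$ is lf. On each ${}^n\Sigma$ it acts inside an iterated wreath product of copies of $W$, so it is a $2$-group.
\end{proof}

\begin{observation}\label{Ls}
The assumption of \ref{lf} holds for
\[
L_1=\langle\sigma_va_v:v\in\dom(c)\rangle\times O
\quad\text{and}\quad
L_2=\langle\tau_vb_v:v\in\dom(c)\rangle\times O.
\]
If $m$ satisfies $c$, it also holds for $L_3=\langle L_1,L_2\rangle$.
\end{observation}

\begin{proof}
The groups $L_1,L_2$ meet $D$ trivially. Next, $L_3=\prod_v\langle\sigma_va_v,\tau_vb_v\rangle\times O$. If $m(v)>c(v)$, then the order of $\sigma_v\tau_v$ divides that of $a_vb_v$. So the dihedral group $\langle\sigma_va_v,\tau_vb_v\rangle$ projects isomorphically onto $\langle a_v,b_v\rangle$. It therefore does not contain $z_v$, and $z\notin L_3$.
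\end{proof}

The next claim says that neither side of the amalgam, taken alone, depends on $m$.

\begin{claim}\label{indep}
For $m,n:V\to\omega$ and $\ell=1,2$, matching the named generators gives an isomorphism from $G^m_{\ell,c}$ onto $G^n_{\ell,c}$.
\end{claim}

\begin{proof}
By symmetry let $\ell=1$. The group $A=\langle a_v:v\in\dom(c)\rangle$ is the same non-trivial elementary abelian group in $Q^m$ and in $Q^n$, and it is a proper subgroup of both. Consider the maps $\theta:Q^m\to Q^n$ which are the identity on $A$, map $Q^m\setminus A$ into $Q^n\setminus A$, and satisfy $\theta(qa)=\theta(q)a$ for $a\in A$.

These maps separate the points of $Q^m$. Indeed each is injective on every coset $qA$, and we may choose their values on representatives of the non-trivial cosets independently in $Q^n\setminus A$.

Apply such a $\theta$ to all the $Q$ and $Q'$ coordinates, getting $\theta^*:\Omega^m_c\to\Omega^n_c$. As $\theta(q)=1$ only for $q=1$, this map preserves the truth values of ``$\eta(j)\in O$'' and ``$\eta(j)\in zQ'$''. So it commutes with every named generator. If a word in these generators is trivial on $\Omega^n_c$, it moves each $\eta\in\Omega^m_c$ to a sequence with the same image under every $\theta^*$. Hence it is trivial on $\Omega^m_c$. Now exchange $m$ and $n$.
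\end{proof}

So we have abstract groups $H_c\le G_{1,c}$ and $H_c\le G_{2,c}$, independent of $m$. For each $m$ we have embeddings of $G_{1,c},G_{2,c}$ into $\Sym(\Omega^m_c)$ which agree on $H_c$.

\subsection*{\S(3B) Many Clauses}

\begin{definition}
Let $c$ vary on all the clauses on $V$. We add a superscript $c$ to the elements defined in \ref{gadget}, and regard them as members of the $c$-th factor of the products below.

\noindent
1) For $v\in V$ let $\bfa_v\in\prod_cG_{1,c}$ have $c$-th coordinate $y^c_{a_v}$ if $v\in\dom(c)$, and $1$ otherwise. Define $\bfb_v\in\prod_cG_{2,c}$ similarly.

\noindent
2) Let $H=\bigoplus_cH_c$. For a set $T$ of clauses let
\begin{align*}
G_1^T&=\langle H,\ \bfa_v\ (v\in V),\ x^c_{\hat a_v}\ (c\in T,\ v\in\dom(c))\rangle\le\prod_cG_{1,c},\\
G_2&=\langle H,\ \bfb_v\ (v\in V),\ x^c_{\hat b_v}\ (\text{any }c,\ v\in\dom(c))\rangle\le\prod_cG_{2,c}.
\end{align*}
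\end{definition}

\begin{theorem}\label{code}
$G_1^T$ and $G_2$ are lf $2$-groups of cardinality $\le|V|+\aleph_0$, and the following are equivalent:
\begin{enumerate}
\item[(A)] $T$ is satisfiable;
\item[(B)] $(G_1^T,G_2;H)$ is embeddable into an lf $2$-group;
\item[(C)] $(G_1^T,G_2;H)$ is embeddable.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{indep}, each $m:V\to\omega$ gives embeddings of $G_1^T$ and $G_2$ into $\prod_c\Sym(\Omega^m_c)$ which agree on $H$. In this product we have:
\begin{enumerate}
\item[$(*)_1$] If $L^c$ is as in \ref{lf} for each $c$, then $\bigoplus_c\Gamma(L^c)$ together with all the $\bfa_v,\bfb_v$ generates an lf $2$-group.
\end{enumerate}
[Why? The direct sum is an lf $2$-group, normalized by the $\bfa_v$'s and $\bfb_v$'s. These generate a homomorphic image of the direct sum, over $v\in V$, of dihedral groups of order $2^{m(v)+2}$. Use \ref{facts}(1).]

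Taking $L^c=L_1$ from \ref{Ls} for all $c$, we see that $G_1^T$ is an lf $2$-group. Taking $L_2$ does the same for $G_2$. The bound on the cardinality is clear.

\medskip\noindent
\underline{(A) $\Rightarrow$ (B)}: Let $m$ satisfy $T$. Apply $(*)_1$ with $L^c=L_3$ for $c\in T$ and $L^c=L_2$ for $c\notin T$. The resulting group includes the images of both $G_1^T$ and $G_2$.

\medskip\noindent
\underline{(B) $\Rightarrow$ (C)}: Trivial.

\medskip\noindent
\underline{(C) $\Rightarrow$ (A)}: Let $G_1^T,G_2$ be embedded over $H$ into an lf group $K$. Let $n_v$ be the order of $\bfa_v\bfb_v$ in $K$. Choose $m(v)$ such that $2^{m(v)+2}$ does not divide $n_v$. Toward contradiction assume that $m$ does not satisfy some $c\in T$. Fix this $c$, omit the superscript $c$, and let $v$ vary on $\dom(c)$. As $m(v)\le c(v)$, we have $(\sigma_v\tau_v)^{n_v}\ne1$ for every such $v$.

Let $S=\{\iota\}\cup\{\hat a_v,\hat b_v:v\in\dom(c)\}$. The values of $e_j$ are trivial outside the $c$-th factor, so \ref{ident}(2),(3) hold with $\bfa_v,\bfb_v$ in place of $y_{a_v},y_{b_v}$. In particular $e_j(\hat a_v)\in G_1^T$ and $e_j(\hat b_v)\in G_2$. Each instance of \ref{ident} used below is an equation inside $G_1^T$ or inside $G_2$, so it holds in $K$. Let
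\[
K_0=\langle\bfa_v,\ \bfb_v,\ x_g,\ e_0(g):v\in\dom(c),\ g\in S\rangle\le K.
\]
\begin{enumerate}
\item[$(*)_2$] If $e_j(S)\subseteq K_0$, then $e_j(z)\in K_0$ and $e_{j+1}(S)\subseteq K_0$.
\end{enumerate}
[Why? By \ref{ident}(2),(3), the group $K_0$ contains
\[
\bfa_ve_j(\hat a_v)\cdot\bfb_ve_j(\hat b_v)
=\big(e_j(s)\,\bfa_v\bfb_v\,e_j(s)\big)\cdot e_j(\sigma_v\tau_v).
\]
The two factors on the right commute, and the first has order $n_v$. Taking the $n_v$-th power, $K_0$ contains a non-trivial power of $e_j(\sigma_v\tau_v)$, hence it contains $e_j(z_v)$. This holds for every $v\in\dom(c)$, so $e_j(z)\in K_0$. Now apply \ref{ident}(1) to each $g\in S$.]

By induction, $K_0$ contains $e_j(z)$ for all $j<\omega$. These are distinct members of $H$, whereas $K_0$ is finitely generated. This contradicts the local finiteness of $K$.
\end{proof}

\subsection*{\S(3C) The Conclusions}

\begin{proof}[Proof of Theorem \ref{B}(1)]
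Let $V=\omega$, and let $G_1$ be $G_1^T$ for the set $T$ of all clauses. The set in the theorem is analytic: a witness for embeddability is an lf group structure on $\omega$ with two embeddings into it, and the demands on these are Borel.

For a tree $S\subseteq{}^{\omega>}\omega$ let
\[
T_S=\bigcup_{n\ge1}\{c\in{}^n\omega:\text{no }\nu\in S\cap{}^n\omega\text{ satisfies }\nu\le c\text{ pointwise}\}.
\]
A function $m$ satisfies $T_S$ if and only if for each $n\ge1$ some $\nu\in S$ of length $n$ lies pointwise below $m\rest n$. By K\"onig's lemma, this means that $S$ has an infinite branch pointwise below $m$. So by \ref{code}, the amalgam $(G_1^{T_S},G_2;H)$ is embeddable if and only if $S$ has an infinite branch.

For a fixed $c$ the condition $c\in T_S$ is clopen in $S$. So for a fixed $g\in G_1$ the condition $g\in G_1^{T_S}$ is open, and $S\mapsto G_1^{T_S}$ is a Borel map. The trees with an infinite branch form a complete analytic set \cite[27.1]{Ke95}, so we are done.
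\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
\underline{(A) $\Rightarrow$ (B)}: This is the usual ultraproduct argument. Given the amalgam, let $X=G_1\cup G_2$, and let $\mathscr U$ be a fine $\aleph_1$-complete ultrafilter on $I=[X]^{<\kappa}$. Closing off in $\omega$ steps, each $i\in I$ is included in a subamalgam of cardinality $\le|i|+\aleph_0<\kappa$. Embed it into an lf group $K_i$. By fineness, these embeddings induce embeddings of $G_1,G_2$ into $\prod_iK_i/\mathscr U$ which agree on $H$.

Given finitely many elements of the ultraproduct, the order of the subgroup generated by their $i$-th coordinates is constant on a set in $\mathscr U$, by $\aleph_1$-completeness. So the ultraproduct is lf.

\medskip\noindent
\underline{(B) $\Rightarrow$ (A)}: Given a set $X$, let $I=[X]^{<\kappa}$ and $V={}^I\omega$. For a clause $c$ on $V$ let
\[
I_c=\{i\in I:v(i)\le c(v)\text{ for all }v\in\dom(c)\}.
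\]
Let $T$ be the set of clauses $c$ such that some finite $u_c\subseteq X$ is included in no member of $I_c$.

If $T'\subseteq T$ and $|T'|<\kappa$, then $i=\bigcup_{c\in T'}u_c$ belongs to $I$, and the function $m(v)=v(i)$ satisfies $T'$. Every subamalgam of $(G_1^T,G_2;H)$ of cardinality $<\kappa$ is included in $(G_1^{T'},G_2;H)$ for such a $T'$, so it is embeddable by \ref{code}. By (B) the whole amalgam is embeddable, and by \ref{code} some $m$ satisfies $T$.

No finite restriction of $m$ belongs to $T$. Hence the sets
\[
\{i\in I:v(i)\le m(v)\}\quad(v\in V),\qquad\{i\in I:x\in i\}\quad(x\in X)
\]
have the finite intersection property. Let $\mathscr U$ be an ultrafilter containing them. It is fine. Every function from $I$ to $\omega$ is bounded on a set in $\mathscr U$, so $\mathscr U$ is $\aleph_1$-complete.
\end{proof}

\end{document}
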